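\documentclass[12pt,draftcls,onecolumn]{IEEEtran}
\usepackage{amsthm,amssymb,amsmath}

\newcommand{\bE}{\mathbf{E}}
\newcommand{\Rs}{R_{\mathrm{sum}}}
\newcommand{\RD}{\overline{\mathcal{RD}}}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}

\allowdisplaybreaks

\begin{document}

\title{Hamming Multiple Descriptions with Excess Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study two-description coding under Hamming distortion when the sum rate must exceed the rate needed by the central decoder. We prove a new single-letter outer bound by erasing part of the source and redrawing the erased symbols from their conditional law given one description. For a Bernoulli$(p)$ source with a lossless central decoder, the bound determines the minimum sum rate exactly on an explicit set of side distortions. The set includes every pair with $\min(D_1,D_2)^3\ge p^4/(1-p)$, and so covers all but a fraction $O(p^{1/3})$ of the pairs that require excess rate. We then turn to small side distortions $D$. For every finite source, lossless central decoding raises the sum rate above the two point-to-point rates by $\Theta(D^{3/2})$. For binary sources the coefficient lies between $2$ and $2\sqrt2$ nats, whereas Ozarow's method gives only $O(D^2)$ for the uniform source. If neither description may exceed its point-to-point rate, the least central distortion of a binary source is $(2\sqrt2+o(1))D^{3/2}$, which the Zhang--Berger scheme attains. The exact sum rate of the uniform binary source remains open.
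\end{abstract}

\section{Introduction}

The multiple descriptions (MD) problem began with a concrete question about bits~\cite{wits,wwz}. A binary source is sent over two channels, either of which may fail. When both work, the source must be recovered. When only channel $j$ works, a fraction $D_j$ of the symbols may be wrong. How much total rate is needed?

The answer has long been known in the case of \emph{no excess rate}, in which the total rate equals the entropy of the source~\cite{bz,ahl}. The descriptions are then nearly independent, and converse proofs can exploit this. Independence likewise drives the optimality results of Ahmed and Wagner~\cite{aw} for many descriptions under erasure distortion. Under Hamming distortion, however, independent descriptions are individually poor. A system that must perform well after a failure needs redundancy, and the main design question is how much.

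Converses are harder to prove in this regime, because the dependence between the descriptions is now proportional to the blocklength and may be arranged in any way. This paper gives a converse method that does not need to know how it is arranged. We form an erased version of the source and fill in the erasures at random, consistently with the first description. The new sequence has exactly the law of the source and exactly the same first description. The second description must distinguish it from the original, although it is a good description of both. Comparing these two requirements bounds the sum rate.

\subsection{Results}

All logarithms are natural, $h$ is the binary entropy function, and $R(\cdot)$ is the rate-distortion function of the source. The paper contains the following results.
\begin{enumerate}
\item An outer bound for two descriptions of any finite memoryless source (Theorem~\ref{thm:outer}).
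\item An exact answer to the question above for biased binary sources, on an explicit set of distortions (Theorem~\ref{thm:exact}). In particular, let the source be Bernoulli$(p)$ with $p\le 1/2$, and suppose that $\min(D_1,D_2)^3\ge p^4/(1-p)$. Whenever excess rate is needed, the minimum sum rate is
\[
h(p)+h(p-D_1)+h(p-D_2)-H(1-p,\,D_1,\,D_2,\,p-D_1-D_2).
\]
The excess need not be small: as $p\to0$, the sum rates covered range from $h(p)$ to $(2-o(1))h(p)$.
\item A three-halves law at low distortion (Theorems~\ref{thm:lowach} and~\ref{thm:lowconv}). For every finite source, the minimum sum rate with side distortions $D$ and a lossless central decoder is $2R(D)+\Theta(D^{3/2})$. For binary sources, including the uniform one, we determine the leading-order tradeoff between this penalty and the central distortion to within a factor $3/2$, and we find the exact leading term of the central distortion at which the penalty vanishes.
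\end{enumerate}
These results do not settle the binary problem completely. We obtain no exact sum rate for the uniform source, and at low distortion with a lossless central decoder a factor $\sqrt2$ separates our coefficients.

\subsection{Relation to Prior Work}

The standard inner bounds are due to El Gamal and Cover~\cite{egc} and to Zhang and Berger~\cite{zb87}, who added a layer common to both descriptions. The former is tight for the quadratic Gaussian problem~\cite{oz}, in the absence of excess rate~\cite{ahl}, and when one side decoder recovers a function of the source~\cite{fy}. Brolin, Chen and Liu~\cite{bcl} recently showed that the Zhang--Berger region is tight for a class of list-reconstruction problems, where the two point-to-point bounds suffice as a converse. They also showed that it is not tight for a ternary source with specially chosen distortion measures. To our knowledge, no exact sum rate has been published for the binary question above with $D_1,D_2>0$ at a point where it exceeds both $H(X)$ and $R(D_1)+R(D_2)$.

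The converses closest to ours are those of Wolf, Wyner and Ziv~\cite{wwz} and its refinement by Witsenhausen and Wyner~\cite{ww}. The bound of~\cite{wwz} is the case of Theorem~\ref{thm:outer} in which every symbol is erased. Conditionally independent copies are also the device behind the inequality of Zhang and Yeung~\cite{zy}. What we add is to redraw only part of the sequence, at a rate that may depend on the reconstruction, and to count the information that the copy carries about which part was redrawn.

A second family of converses follows Ozarow~\cite{oz} in passing the source through an auxiliary channel; see Song, Shao and Chen~\cite{ssc} and Kochman, Ordentlich and Polyanskiy~\cite{kop}. Proposition~\ref{prop:oz} shows that the basic inequality of this family misses the order of the penalty at low distortion.

Zhang and Berger~\cite{zb95} studied the least central distortion when each description has its point-to-point rate. They gave upper and lower bounds and reported a very small numerical gap for the uniform binary source. The upper bound is evaluated in~\cite{ldgm}, which also treats biased binary sources without excess rate. We have not determined the low-distortion behavior of the lower bound of~\cite{zb95}, so it may overlap with the last assertion of Corollary~\ref{cor:low}. Our achievability results are evaluations of known inner bounds with test distributions of the kind used in~\cite{wits,zb87,zb95}. The contribution lies in the converses.

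Section~\ref{sec:prob} states the problem and Section~\ref{sec:outer} presents the outer bound. Section~\ref{sec:biased} treats biased binary sources, and Section~\ref{sec:low} treats low distortions. The converse proofs are in the appendices.

\section{The Two-channel Multiple Descriptions Problem}
\label{sec:prob}

Let $\{X_t\}_{t=1}^\infty$ be i.i.d.\ on a finite alphabet $\mathcal X$ with at least two letters, each of positive probability. A code of blocklength $l$ has two encoders, which produce messages $M_j=f_j(X^l)\in\mathcal M_j$, and three decoders, which produce
\[
A^l=g_1(M_1),\qquad B^l=g_2(M_2),\qquad C^l=g_0(M_1,M_2)
\]
in $\mathcal X^l$. Let $d$ denote Hamming distance divided by $l$.

\begin{definition}
The vector $(R_1,R_2,D_1,D_2,D_0)$ is \emph{achievable} if some code satisfies $R_j\ge\frac1l\log|\mathcal M_j|$ for $j=1,2$, and
\[
D_1\ge\bE\, d(X^l,A^l),\qquad D_2\ge\bE\, d(X^l,B^l),\qquad D_0\ge\bE\, d(X^l,C^l).
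\]
Let $\RD$ be the closure of the set of achievable vectors, and let
\[
\Rs(D_1,D_2,D_0)=\min\{R_1+R_2:(R_1,R_2,D_1,D_2,D_0)\in\RD\}.
\]
\end{definition}

The central decoder is called \emph{lossless} if $D_0=0$.

We use the Zhang--Berger inner bound~\cite{zb87} in the following form~\cite{wczcp,bcl}. Let $(U,A,B,C)$ be finite random variables jointly distributed with a source letter $X$, and suppose that
\begin{equation}
\label{eq:dist}
\Pr(A\ne X)\le D_1,\qquad \Pr(B\ne X)\le D_2,\qquad \Pr(C\ne X)\le D_0.
\end{equation}
Then $(R_1,R_2,D_1,D_2,D_0)\in\RD$ whenever $R_1\ge I(X;U,A)$, $R_2\ge I(X;U,B)$ and
\[
R_1+R_2\ge I(X;U)+I(X;U,A,B,C)+I(A;B|U).
\]
If $C$ is a function of $(U,A,B)$, the chain rule shows that the last expression is the sum of the two individual bounds and $I(A;B|X,U)$. In that case, therefore,
\begin{align}
\label{eq:zb1}
\Rs(D_1,D_2,D_0)&\le I(X;U)+I(X;U,A,B)+I(A;B|U)\\
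\label{eq:zb2}
&=I(X;U,A)+I(X;U,B)+I(A;B|X,U).
\end{align}

\section{Outer Bound on the Sum Rate}
\label{sec:outer}

\begin{theorem}
\label{thm:outer}
If $(R_1,R_2,D_1,D_2,D_0)\in\RD$, then there is a joint distribution of $(X,A,B,C)$, having the source marginal and satisfying \eqref{eq:dist}, with the following property. For every channel $P(v|x,a)$ with finite output alphabet, the distribution extends to one of $(X,A,B,C,V,W)$ such that
\begin{enumerate}
\item[(i)] the law of $V$ given $(X,A,B,C)$ is $P(\cdot|X,A)$;
\item[(ii)] $(W,V,A)$ has the same law as $(X,V,A)$;
\item[(iii)] $R_1+R_2\ge I(X;A)+I(W;B)+I(X;B,C|A,V)+I(V;B,C|A,W)$.
\end{enumerate}
The same distribution of $(X,A,B,C)$ also has this property with $A$ and $B$ interchanged.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:outer}.
\end{proof}

The proof applies unchanged to arbitrary finite reconstruction alphabets and finite distortion measures. We will only need the case in which $V$ is an erased version of $X$.

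\begin{corollary}
\label{cor:erase}
For every function $\epsilon:\mathcal X\to[0,1]$, the distribution in Theorem~\ref{thm:outer} extends to one of $(X,A,B,C,T,W)$, with $T\in\{0,1\}$, such that $\Pr(T=1|X,A,B,C)=\epsilon(A)$, $W=X$ when $T=0$, $(W,T,A)$ has the law of $(X,T,A)$, and
\begin{equation}
\label{eq:erase}
\begin{split}
R_1+R_2\ge{}& I(X;A)+\sum_a\Pr(A=a)\,\epsilon(a)\,I(X;B,C|A=a)\\
&+I(W;B)+I(T;W,B,C|A).
\end{split}
\end{equation}
\end{corollary}
\begin{proof}
Let $V$ be an erasure symbol with probability $\epsilon(A)$ and equal to $X$ otherwise, and let $T$ indicate an erasure. By (ii), $W=V=X$ when $T=0$. The third term in (iii) is the sum in \eqref{eq:erase}. Given $W$, the variables $V$ and $T$ determine each other. Also $I(T;W|A)=I(T;X|A)=0$. Hence the fourth term in (iii) equals $I(T;W,B,C|A)$.
\end{proof}

The choice $\epsilon\equiv0$ gives $R_1+R_2\ge I(X;A)+I(X;B)$. The choice $\epsilon\equiv1$ gives $R_1+R_2\ge I(X;C)+I(W;B)$ with $\Pr(W\ne B)\le2D_1+D_2$, which yields the bound of~\cite{wwz}. The results below come from intermediate choices.

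\section{Biased Binary Sources}
\label{sec:biased}

In this section $\mathcal X=\{0,1\}$, $\Pr(X=1)=p\le1/2$, $q=1-p$, $D_1,D_2>0$ and $D_0=0$.

\subsection{An Achievability Result}

\begin{definition}
Let $s=p-D_1-D_2$ and
\[
\gamma=sq-D_1D_2=q-(q+D_1)(q+D_2).
\]
If $\gamma\ge0$, let $P^*$ be the distribution on $\{0,1\}^2$ given by
\[
P^*(0,0)=q,\qquad P^*(0,1)=D_1,\qquad P^*(1,0)=D_2,\qquad P^*(1,1)=s.
\]
Its marginals are $(a_0,a_1)=(q+D_1,p-D_1)$ and $(b_0,b_1)=(q+D_2,p-D_2)$, its covariance is $\gamma$, and its mutual information is
\[
I^*=h(p-D_1)+h(p-D_2)-H(q,D_1,D_2,s).
\]
If $\gamma<0$, set $I^*=0$.
\end{definition}

\begin{theorem}
\label{thm:ach}
$\Rs(D_1,D_2,0)\le h(p)+I^*$.
\end{theorem}
\begin{proof}
If $\gamma\ge0$, take $(A,B)\sim P^*$, $X=C=\max(A,B)$ and $U$ constant in \eqref{eq:zb1}. If $\gamma<0$, first decrease $D_1$ and $D_2$ in proportion until $\gamma=0$. At that point $P^*$ is a product distribution.
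\end{proof}

Each side decoder thus reports some of the ones of the source, and between them they report all of the ones.

\subsection{Optimality Results}

Since $\Rs(D_1,D_2,0)\ge h(p)$, the scheme is optimal when $\gamma\le0$. The case of interest is $\gamma>0$.

\begin{definition}
For $\gamma>0$, let $L_{ij}=P^*(i,j)/(a_ib_j)$, and define
\begin{align*}
\epsilon_1&=\frac{L_{10}}{L_{00}},&
\lambda_1&=\log\frac{L_{11}}{L_{01}},&
S_1&=\lambda_1+2\log\epsilon_2-(1-\epsilon_1)\log\frac{a_0}{q},\\
\epsilon_2&=\frac{L_{01}}{L_{00}},&
\lambda_2&=\log\frac{L_{11}}{L_{10}},&
S_2&=\lambda_2+2\log\epsilon_1-(1-\epsilon_2)\log\frac{b_0}{q}.
\end{align*}
\end{definition}

Because $L_{ij}=1+(-1)^{i+j}\gamma/(a_ib_j)$ and $p\le1/2$, we have
\begin{equation}
\label{eq:order}
L_{11}\ge L_{00}>1>\max(L_{01},L_{10}).
\end{equation}
Thus $0<\epsilon_j<1$ and $\lambda_j>0$. The following is our main result.

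\begin{theorem}
\label{thm:exact}
Suppose that $\gamma>0$, $S_1\ge0$, $S_2\ge0$ and
\begin{equation}
\label{eq:cond}
S_1S_2\ge4\,(\log\epsilon_1)(\log\epsilon_2).
\end{equation}
Then $\Rs(D_1,D_2,0)=h(p)+I^*$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:exact}.
\end{proof}

The proof erases every position at which $A=1$, and a fraction $\epsilon_1$ of those at which $A=0$. In the scheme of Theorem~\ref{thm:ach}, this fraction makes $A$ and $B$ conditionally independent given the redrawn letter. The resulting bound reaches $h(p)+I^*$ unless the first side decoder reports false ones. The bound with the descriptions interchanged charges for exactly those errors, and \eqref{eq:cond} ensures that one of the two bounds always suffices.

For example, if $p=0.1$ and $D_1=D_2=0.035$, then $S_j\approx1.33$ and $-2\log\epsilon_j\approx1.16$. The minimum sum rate is therefore $h(p)+I^*\approx0.3714$ nats, while $h(p)\approx0.3251$ and $R(D_1)+R(D_2)\approx0.3467$. The next corollary gives a simpler, more restrictive condition.

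\begin{corollary}
\label{cor:exact}
If $\min(D_1,D_2)^3\ge p^4/q$, then $\Rs(D_1,D_2,0)=h(p)+I^*$.
\end{corollary}
\begin{proof}
See Appendix~\ref{app:cor}.
\end{proof}

The set of pairs with $\gamma>0$ contains $(0,p/4]^2$ and lies in $(0,p]^2$, so the corollary misses a fraction $O(p^{1/3})$ of its area. At $D_1=D_2=(p^4/q)^{1/3}$ we have $I^*\sim p\log(1/p)\sim h(p)$ as $p\to0$, so the sum rate there is nearly twice the entropy.

\section{The Low-distortion Regime}
\label{sec:low}

We now fix an arbitrary source and let the distortions tend to zero. Put $k=|\mathcal X|-1$ and $h_k(y)=h(y)+y\log k$. For all sufficiently small $y$, $R(y)=H(X)-h_k(y)$~\cite{erokhin}.

\begin{definition}
Fix $\alpha_1,\alpha_2>0$ and $c\ge0$. For $D>0$, let $D_1=\alpha_1D$, $D_2=\alpha_2D$ and $D_0=cD^{3/2}$. The \emph{penalty} is
\[
\Delta(D)=\Rs(D_1,D_2,D_0)-R(D_1)-R(D_2).
\]
Define also
\[
\mu=2\sqrt{\alpha_1\alpha_2(\alpha_1+\alpha_2)},\qquad
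\beta=\frac{\min(\alpha_1,\alpha_2)}{\alpha_1+\alpha_2},\qquad
\psi(m,c)=\int_c^\infty\log^+\frac my\,dy.
\]
\end{definition}

Thus $\psi(m,c)=m-c-c\log(m/c)$ for $0<c\le m$, $\psi(m,0)=m$, and $\psi(m,c)=0$ for $c\ge m$. The penalty is nonnegative. It is zero exactly when both descriptions can be sent at their point-to-point rates.

\subsection{An Achievability Result}

The scheme uses a common description $U$ that differs from the source in a fraction of order $\sqrt D$ of the positions. When the side reconstructions disagree, the central decoder believes the one that departs from $U$.

\begin{theorem}
\label{thm:lowach}
If $k=1$ or $c=0$, then $\limsup_{D\to0}\Delta(D)/D^{3/2}\le\psi(\mu,c)$. If $k=1$ and $c\ge\mu$, then $\Delta(D)=0$ for all sufficiently small $D$.
\end{theorem}
\begin{proof}
Let $\sigma=\sqrt{D_1D_2/(D_1+D_2)}$, so that
\begin{equation}
\label{eq:sigma}
D_1D_2/\sigma+(D_1+D_2)\sigma=\mu D^{3/2}.
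\end{equation}
Identify $\mathcal X$ with the integers modulo $k+1$. Let $(X',A',B')$ be binary with $\Pr(X'=1)=\sigma$, let $\xi$ be uniform on the nonzero letters, and let $U$ have distribution
\[
\Pr(U=x)=\frac{\Pr(X=x)-\sigma/k}{1-\sigma(k+1)/k},
\]
which is valid for small $D$. Take $(X',A',B')$, $\xi$ and $U$ independent, and set
\[
X=U+\xi X',\quad A=U+\xi A',\quad B=U+\xi B',\quad C=U+\xi\max(A',B').
\]
Then $X$ has the source law, and $C$ is a function of $(U,A,B)$.

Suppose that $\Pr(A'\ne X')=D_1$ and $\Pr(B'\ne X')=D_2$. Suppose also that either $k=1$ or $\max(A',B')\le X'$. Then $H(X|U,A)=H(X'|A')+D_1\log k$, likewise for $B$, and $I(A;B|X,U)=I(A';B'|X')$. Hence \eqref{eq:zb2} bounds the penalty by
\begin{equation}
\label{eq:pen}
I(A'\oplus X';A')+I(B'\oplus X';B')+I(A';B'|X'),
\end{equation}
provided that $\Pr(\max(A',B')\ne X')\le D_0$.

For the first assertion, let $\nu=\min(1,c/\mu)$, $u=\nu D_1D_2/\sigma$ and $w_j=\nu D_j\sigma$. Use the joint probabilities
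\[
\begin{array}{c|cccc}
(A',B')&(0,0)&(0,1)&(1,0)&(1,1)\\ \hline
X'=0&1-\sigma-w_1-w_2&w_2&w_1&0\\
X'=1&u&D_1-w_1-u&D_2-w_2-u&*
\end{array}
\]
where the last entry brings the second row to total $\sigma$. All entries are nonnegative for small $D$, and $\max(A',B')\le X'$ if $c=0$. By \eqref{eq:sigma}, the central distortion is $u+w_1+w_2=\nu\mu D^{3/2}\le D_0$.

Let $\phi(\nu)=\nu\log\nu-\nu+1$. By Lemma~\ref{lem:rare} in Appendix~\ref{app:prelim}, the three terms in \eqref{eq:pen} are $\phi(\nu)+o(1)$ times $D_1\sigma$, $D_2\sigma$ and $D_1D_2/\sigma$, respectively. For the third term, the lemma is applied to the events $A'=0$ and $B'=0$ given $X'=1$, and the contribution of $X'=0$ is $O(D^3)$. The total is $(\mu\phi(\nu)+o(1))D^{3/2}$, and $\mu\phi(\nu)=\psi(\mu,c)$.

For the second assertion, let $\Pr(A'=1)=(\sigma-D_1)/(1-2D_1)\le\sigma$, and let $A'\oplus X'$ be Bernoulli$(D_1)$ and independent of $A'$. Define the law of $(X',B')$ in the same way, and make $A'$ and $B'$ conditionally independent given $X'$. Then \eqref{eq:pen} is zero. The central distortion is at most
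\[
\Pr(X'=1,A'=B'=0)+\Pr(X'=0,A'=1)+\Pr(X'=0,B'=1),
\]
which is at most the left side of \eqref{eq:sigma}.
\end{proof}

\subsection{Optimality Results}

\begin{theorem}
\label{thm:lowconv}
For every source,
\[
\liminf_{D\to0}\frac{\Delta(D)}{D^{3/2}}\ge\frac{2\beta}{1+\beta}\,\psi\Big(\frac{\mu}{\sqrt k},c\Big).
\]
If $c=0$, the right side may be replaced by $\mu\sqrt{(1-\beta)/k}$.
\end{theorem}
\begin{proof}
See Appendix~\ref{app:low}.
\end{proof}

For a binary source with equal side distortions, Theorems~\ref{thm:lowach} and~\ref{thm:lowconv} agree to within a factor $3/2$ for every $c$. For $c=0$ the ratio of the binary bounds is $\sqrt{1-\beta}$, which tends to one as the side distortions become unbalanced.

\begin{corollary}
\label{cor:low}
For every source, as $D\to0$,
\[
\big(2/\sqrt k-o(1)\big)D^{3/2}\le\Rs(D,D,0)-2R(D)\le\big(2\sqrt2+o(1)\big)D^{3/2}.
\]
For a binary source, the least $D_0$ with $(R(D_1),R(D_2),D_1,D_2,D_0)\in\RD$ is
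\[
(2+o(1))\sqrt{D_1D_2(D_1+D_2)}
\]
as $D_1,D_2\to0$ in a fixed ratio.
\end{corollary}
\begin{proof}
For the first statement take $\alpha_1=\alpha_2=1$ and $c=0$. For the second, note that for small $D$ the penalty is zero if $c=\mu$, by Theorem~\ref{thm:lowach}, and positive if $c<\mu$, by Theorem~\ref{thm:lowconv}.
\end{proof}

For comparison, Ozarow's argument gives
\begin{equation}
\label{eq:oz}
R_1+R_2\ge I(Z;A)+I(Z;B)+I(X;A,B,C|Z)
\end{equation}
for every $Z$ such that $Z\leftrightarrow X\leftrightarrow(A,B,C)$ is a Markov chain. This inequality cannot give the exponent $3/2$, even if $Z$ is chosen after the distribution of $(X,A,B,C)$.

\begin{proposition}
\label{prop:oz}
Let $X$ be uniform and binary, let $C=X$, and let $A$ and $B$ be outputs of binary symmetric channels with input $X$ and crossover probability $D$. Then the right side of \eqref{eq:oz} is at most $2R(D)+O(D^2)$, uniformly in $Z$.
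\end{proposition}
\begin{proof}
See Appendix~\ref{app:oz}.
\end{proof}

\appendices

\section{Preliminaries}
\label{app:prelim}

We use the convention $0\log0=0$. For $x,y\ge0$, let
\[
G(x,y)=(x+y)\log(x+y)-x\log x-y\log y.
\]
This function is continuous, homogeneous of degree one and nondecreasing in each argument, and $G(x,0)=0$. For $y>0$,
\begin{equation}
\label{eq:G}
G(x,y)\le y+y\log(1+x/y),\qquad
\int_0^y\log(x+t)\,dt=G(x,y)+y\log y-y.
\end{equation}

\begin{lemma}
\label{lem:rare}
Let events $E$ and $F$ have positive probabilities $x,y\to0$, and suppose that $\Pr(E\cap F)/(xy)\to\nu<\infty$. Then $I(1_E;1_F)=(\phi(\nu)+o(1))xy$, where $\phi(\nu)=\nu\log\nu-\nu+1$.
\end{lemma}
\begin{proof}
The mutual information is $\sum Q\,\phi(P/Q)$, where $P$ and $Q$ are the joint and product probabilities of the four cells. The cell $E\cap F$ contributes $(\phi(\nu)+o(1))xy$. In each other cell, $|P-Q|=O(xy)$ and eventually $Q\ge\min(x,y)/2$. Since $0\le\phi(t)\le(t-1)^2$, these cells contribute $o(xy)$.
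\end{proof}

\section{Proof of Theorem~\ref{thm:outer}}
\label{app:outer}

Fix a code, and write $M=(M_1,M_2)$. Given $X^l$, draw $V_1,\ldots,V_l$ independently, with $V_t\sim P(\cdot|X_t,A_t)$. Then draw $W^l$ from the conditional law of $X^l$ given $(M_1,V^l)$, conditionally independently of $X^l$.

The triple $(W^l,V^l,M_1)$ has the law of $(X^l,V^l,M_1)$. In particular, $M_1=f_1(W^l)$ almost surely. Since $M_2$ is a function of $X^l$, it follows that
\begin{equation}
\label{eq:copy}
H(M_2|W^l,V^l)=H(M_2|W^l,V^l,M_1)=H(M_2|V^l,M_1).
\end{equation}
Expanding $H(X^l,V^l,M)$ and $H(W^l,V^l,M_2)$ by the chain rule gives
\begin{align*}
H(X^l,V^l)&=H(M_1)+H(V^l|M_1)+H(M_2|V^l,M_1)+H(X^l|V^l,M),\\
H(W^l,V^l)&=H(M_2)+H(W^l|M_2)+H(V^l|W^l,M)-H(M_2|W^l,V^l).
\end{align*}
The left sides are equal. Adding the two lines and using \eqref{eq:copy}, we obtain the identity
\begin{equation}
\label{eq:identity}
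\begin{split}
H(M_1)+H(M_2)={}&2H(X^l,V^l)-H(V^l|M_1)-H(W^l|M_2)\\
&-H(X^l|V^l,M)-H(V^l|W^l,M).
\end{split}
\end{equation}

Let $(X,A,B,C,V,W)$ be the letters at an independent, uniformly chosen position. Then (i) and (ii) hold, and the distortions of the code are the probabilities in \eqref{eq:dist}. Since the source is memoryless and the channel is the same at each position,
\[
H(X^l,V^l)=lH(X)+lH(V|X,A).
\]
Each subtracted term in \eqref{eq:identity} is at most $l$ times its single-letter counterpart. For instance, $H(V^l|M_1)\le\sum_tH(V_t|A_t)\le lH(V|A)$. Therefore
\begin{align*}
R_1+R_2\ge{}&2H(X)+2H(V|X,A)-H(V|A)-H(W|B)\\
&-H(X|V,A,B,C)-H(V|W,A,B,C).
\end{align*}
This is (iii), because $H(X)=H(W)$, $H(V|X,A)=H(V|W,A)$, and
\[
H(X)+H(V|X,A)-H(V|A)=I(X;A)+H(X|V,A).
\]

The law of $(X,A,B,C)$ depends only on the code. For a point of $\RD$, take a sequence of codes approaching it along which this law converges. For each channel, and for either ordering of the descriptions, take a further subsequence along which the law of all six variables converges. The assertions pass to the limit by continuity.

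\section{Proof of Theorem~\ref{thm:exact}}
\label{app:exact}

In view of Theorem~\ref{thm:ach}, only the converse is needed. Let $(R_1,R_2,D_1,D_2,0)\in\RD$, and let $(X,A,B,C)$ be given by Theorem~\ref{thm:outer}. Then $C=X$. Write $\epsilon=\epsilon_1=D_2a_0/(a_1q)$, and apply Corollary~\ref{cor:erase} with erasure probability $\epsilon$ when $A=0$ and one when $A=1$. This gives
\begin{equation}
\label{eq:start}
\begin{split}
R_1+R_2-2h(p)\ge{}&-(1-\epsilon)\Pr(A=0)H(X|A=0)\\
&-H(W|B)+I(T;W,B,X|A).
\end{split}
\end{equation}
We bound the right side below by a linear function of the law of $(X,A,B)$.

\emph{Reference distributions:} Let $r(0)=q$ and $r(1)=p$. Define
\begin{gather*}
\pi(0)=q/a_0,\qquad \pi(1)=D_1/a_0,\qquad
\rho(w|x)=(1-\epsilon)1_{\{w=x\}}+\epsilon\pi(w),\\
\kappa(1|b)=pL_{1b},\qquad \kappa(0|b)=1-pL_{1b}.
\end{gather*}
Using $a_1=s+D_2$ and $a_1b_1=sp+D_1D_2$, we find
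\begin{equation}
\label{eq:values}
\begin{aligned}
\rho(0|0)&=1-\frac{D_1D_2}{a_1q},&\qquad \rho(1|1)&=\frac{s}{a_1},\\
\kappa(0|0)&=\frac{q\,\rho(0|0)}{b_0},&\qquad \kappa(0|1)&=\frac{D_1D_2}{a_1b_1}=\epsilon qL_{01}.
\end{aligned}
\end{equation}
Hence $\kappa(\cdot|b)$ is a strictly positive distribution. Substituting in each of the four cases shows that
\begin{equation}
\label{eq:factor}
\frac{\pi(w)\kappa(w|x)}{\rho(w|x)}=L_{0x}\,r(w),\qquad x,w\in\{0,1\}.
\end{equation}

\emph{Linear bounds:} Entropy is at most cross-entropy, and $T=1$ whenever $A=1$. Thus the first two terms on the right of \eqref{eq:start} have sum at least
\[
\bE\big[(1-T)\log\pi(X)+\log\kappa(W|B)\big].
\]
For any conditional distribution $Q$, nonnegativity of relative entropy gives
\[
I(T;W,B,X|A)\ge\bE\log\frac{Q(T|X,A,B,W)}{P(T|A)}.
\]
On the event $E=\{A=0,\,B=X\}$, choose
\[
Q(1|\cdot)=\frac{\epsilon\pi(W)}{\rho(W|X)},\qquad
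Q(0|\cdot)=\frac{(1-\epsilon)1_{\{W=X\}}}{\rho(W|X)}.
\]
Elsewhere choose $Q(t|\cdot)=P(t|A)$. Finally, let $\omega(w,0)=\log r(w)$ and $\omega(w,1)=\log\kappa(w|1)$. Since $(W,A)$ and $(X,A)$ have the same law, $\omega(X,A)-\omega(W,A)$ has mean zero. It follows that $R_1+R_2-2h(p)\ge\bE\,\Gamma$, where
\begin{align*}
\Gamma={}&(1-T)\log\pi(X)+\log\kappa(W|B)\\
&+1_E\big[T\log\pi(W)-\log\rho(W|X)\big]+\omega(X,A)-\omega(W,A).
\end{align*}
We eliminate $W$ in three cases.

\textbf{Case I}: $A=0$ and $B=X$. Since $W=X$ when $T=0$, the two terms involving $\pi$ add to $\log\pi(W)$. By \eqref{eq:factor},
\[
\Gamma=\log\big(L_{0X}\,r(X)\big).
\]

\textbf{Case II}: $A=0$ and $B\ne X$. By \eqref{eq:order}, $\kappa(1|1)>p>\kappa(1|0)$. Hence $\kappa(w|b)/r(w)$ is smallest at $w=1-b$, and
\[
\Gamma\ge(1-T)\log\pi(X)+\log\kappa(X|B).
\]
Given $(X,A,B)$, the factor $1-T$ has mean $1-\epsilon$.

\textbf{Case III}: $A=1$. The ratio $\kappa(w|b)/\kappa(w|1)$ is smallest at $w=1$, so
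\[
\Gamma\ge\log(L_{1B}/L_{11})+\log\kappa(X|1).
\]

\emph{Comparison with the distortion constraints:} Define
\[
\tau(x,a,b)=\log\big(r(x)L_{xx}\big)-\lambda_11_{\{a\ne x\}}-\lambda_21_{\{b\ne x\}}.
\]
By \eqref{eq:dist} and the positivity of $\lambda_1$ and $\lambda_2$,
\begin{equation}
\label{eq:tau}
\bE\,\tau(X,A,B)\ge-h(p)+q\log L_{00}+p\log L_{11}-\lambda_1D_1-\lambda_2D_2=I^*-h(p).
\end{equation}
The three cases, together with \eqref{eq:values} and $e^{\lambda_1}=\rho(1|1)/\pi(1)$, give the following lower bounds.
\[
\begin{array}{c|c}
(x,a,b)&\text{lower bound on }\bE[\Gamma|x,a,b]-\tau(x,a,b)\\ \hline
(0,0,0),\ (1,0,1),\ (1,1,0),\ (1,1,1)&0\\
(1,0,0)&\log\big(1-\epsilon+\epsilon\pi(1)\big)-\epsilon\log\pi(1)\\
(0,1,1)&2\log(L_{11}/L_{00})\\
(0,1,0)&2\log\epsilon_1\\
(0,0,1)&S_1
\end{array}
\]
For the last row, direct substitution gives $(1-\epsilon_1)\log(q/a_0)+\log(L_{01}L_{11}/L_{00}^2)$, which equals $S_1$. The second row is nonnegative by concavity of the logarithm, and the third is nonnegative by \eqref{eq:order}.

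Let $y_1=\Pr(X=0,A=1,B=0)$ and $y_2=\Pr(X=0,A=0,B=1)$. Averaging the table and using \eqref{eq:tau} yields
\begin{equation}
\label{eq:one}
R_1+R_2-h(p)-I^*\ge y_2S_1-2y_1\log(1/\epsilon_1).
\end{equation}
Interchanging the descriptions, with the same law of $(X,A,B)$, yields
\begin{equation}
\label{eq:two}
R_1+R_2-h(p)-I^*\ge y_1S_2-2y_2\log(1/\epsilon_2).
\end{equation}
Suppose that both right sides are negative. Since $S_1,S_2\ge0$, both $y_1$ and $y_2$ are then positive. Multiplying the inequalities $y_2S_1<2y_1\log(1/\epsilon_1)$ and $y_1S_2<2y_2\log(1/\epsilon_2)$ contradicts \eqref{eq:cond}. Hence $R_1+R_2\ge h(p)+I^*$.

\section{Proof of Corollary~\ref{cor:exact}}
\label{app:cor}

We may assume that $\gamma>0$. We show that $qD_1^3\ge p^4$ implies $S_1\ge2\log(1/\epsilon_2)$. By symmetry, $qD_2^3\ge p^4$ implies $S_2\ge2\log(1/\epsilon_1)$, and Theorem~\ref{thm:exact} then applies.

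From the definitions,
\[
e^{\lambda_1}=1+\frac{\gamma}{a_1D_1},\qquad
1-\epsilon_1=\frac{\gamma}{a_1q},\qquad
1-\epsilon_2=\frac{\gamma}{b_1q}.
\]
Bernoulli's inequality gives $(a_0/q)^{1-\epsilon_1}\le1+\gamma D_1/(a_1q^2)$. It therefore suffices to prove
\[
\epsilon_2^4\Big(1+\frac{\gamma}{a_1D_1}\Big)\ge1+\frac{\gamma D_1}{a_1q^2}.
\]
Subtract $\epsilon_2^4$, factor $1-\epsilon_2^4$, and multiply by $a_1q/(\gamma\epsilon_2^4)$. The inequality becomes
\begin{equation}
\label{eq:suff}
\frac{q}{D_1}\ge\frac{a_1}{b_1}\sum_{i=1}^4\epsilon_2^{-i}+\frac{D_1}{q}\,\epsilon_2^{-4}.
\end{equation}
Now $1/\epsilon_2=b_1q/(D_1b_0)\le b_1/D_1$ and $b_1\le p$. The right side of \eqref{eq:suff} is thus at most
\[
(p-D_1)\sum_{i=1}^4\frac{p^{i-1}}{D_1^i}+\frac{p^4}{qD_1^3}
=\frac{p^4}{qD_1^3}\Big(\frac{q}{D_1}+1\Big)-1.
\]
This is at most $q/D_1$ when $qD_1^3\ge p^4$.

\section{Proof of Theorem~\ref{thm:lowconv}}
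\label{app:low}

Take a sequence $D\to0$ along which $\Delta(D)/D^{3/2}$ tends to its lower limit $\delta$. We may assume that $\delta<\infty$. For each $D$, apply Theorem~\ref{thm:outer} to a rate pair attaining $\Rs$. Write $Y=(A,B,C)$, and let $d_1,d_2,d_0$ be the three probabilities in \eqref{eq:dist}.

Corollary~\ref{cor:erase} with no erasures, and Fano's inequality, give
\[
\Delta(D)\ge\big[h_k(D_1)-h_k(d_1)\big]+\big[h_k(D_2)-h_k(d_2)\big].
\]
Since $h_k'\ge1$ near zero, $d_j=\alpha_jD+O(D^{3/2})$ for $j=1,2$. Pass to a subsequence along which the probabilities of the events
\[
\{X\ne A=B=C\},\qquad\{X=A\ne B=C\},\qquad\{X=B\ne A=C\},
\]
divided by $D^{3/2}$, converge to $u$, $v_1$ and $v_2$, respectively. These events are disjoint and each implies $X\ne C$. Hence
\begin{equation}
\label{eq:budget}
u+v_1+v_2\le c.
\end{equation}

\emph{Applying the outer bound:} Fix $\theta>0$, and apply Corollary~\ref{cor:erase} with the constant erasure probability $\epsilon=\theta\sqrt D$. Then $T$ is independent of $(X,Y)$, and
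\[
\Rs\ge(1-\epsilon)I(X;A)+\epsilon I(X;Y)+I(W;B)+I(T;W,Y).
\]
By Fano's inequality and $d_j\le D_j$,
\begin{equation}
\label{eq:fano}
\Delta(D)\ge\epsilon h_k(d_1)-\epsilon h_k(d_0)-\big[h_k(\Pr(W\ne B))-h_k(d_2)\big]+I(T;W,Y).
\end{equation}

Consider the four disjoint events
\begin{align*}
E_1&=\{W\ne A=B=C\},&
E_2&=\{W=A\ne B=C\},\\
E_3&=\{A\ne B=C,\ W\notin\{A,B\}\},&
E_4&=\{W=B=C\ne A\}.
\end{align*}
Let $x_i=\Pr(E_i|T=0)$, $z_i=\Pr(E_i|T=1)$ and $N=z_1+z_2+z_3$. Given $T=0$, the pair $(W,Y)$ has the law of $(X,Y)$. So $x_1/D^{3/2}\to u$, $x_2/D^{3/2}\to v_1$, and $x_1+x_2+x_3\le d_0$. Given $T=1$, the law of $Y$ is unchanged and $(W,A)$ has the law of $(X,A)$. Therefore
\begin{equation}
\label{eq:mass}
z_1+z_3+z_4\le d_1,\qquad z_2+z_3+z_4=x_2+x_3+x_4\le d_1+d_0.
\end{equation}
Adding these relations gives
\begin{equation}
\label{eq:n}
n:=2d_1+d_0-N\ge z_3+2z_4\ge0.
\end{equation}

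Since $E_1\cup E_2\cup E_3=\{W\ne B=C\}$ and $\Pr(B\ne C)\le d_2+d_0$, we have $\Pr(W\ne B)\le d_2+\epsilon(N+d_0)$. The function $h_k$ is concave, and $0<h_k'(d_2)\le\log(k/d_2)$. Thus
\begin{equation}
\label{eq:tangent}
h_k(\Pr(W\ne B))-h_k(d_2)\le\epsilon(N+d_0)\log(k/d_2).
\end{equation}

Next define
\[
J(x,z)=(1-\epsilon)x\log x+\epsilon z\log z-\big((1-\epsilon)x+\epsilon z\big)\log\big((1-\epsilon)x+\epsilon z\big).
\]
By convexity, $J\ge0$. Directly from the definitions, $J(x,z)\ge\epsilon z\log(1/\epsilon)-G((1-\epsilon)x,\epsilon z)$. Apply data processing to the partition into $E_1,\ldots,E_4$ and the remaining event, and drop the nonnegative term of the remaining event. Since $G$ is monotone, we get
\begin{equation}
\label{eq:cells}
I(T;W,Y)\ge\sum_{i=1}^4J(x_i,z_i)\ge\epsilon N\log\frac1\epsilon-\sum_{i=1}^3G(x_i,\epsilon z_i)+J(x_4,z_4).
\end{equation}

Put $\ell=\log(k\epsilon/d_2)$, so that $\ell=\frac12\log(1/D)+O(1)$. Substitute \eqref{eq:n}, \eqref{eq:tangent} and \eqref{eq:cells} into \eqref{eq:fano}, and use $h_k(d_1)=d_1\log(ek/d_1)+O(D^2)$. The terms containing $d_0$ explicitly are $O(D^2\log(1/D))$. The result is
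\begin{equation}
\label{eq:expand}
\Delta(D)\ge\epsilon d_1\log\frac{e\,d_2^2}{k\,d_1\epsilon^2}+\epsilon n\ell-\sum_{i=1}^3G(x_i,\epsilon z_i)+J(x_4,z_4)+o(D^{3/2}).
\end{equation}

\emph{Identifying the limit:} In \eqref{eq:expand}, the left side, the first term on the right and the terms $G(x_i,\epsilon z_i)$ are all $O(D^{3/2})$, and $J\ge0$. Hence $n=O(D/\ell)=o(D)$. By \eqref{eq:n}, $z_3$ and $z_4$ are $o(D)$, and $z_1+z_2=2\alpha_1D+o(D)$. It now follows from \eqref{eq:mass} that
\[
z_1/D\to\alpha_1,\qquad z_2/D\to\alpha_1,\qquad x_4/D\to\alpha_1.
\]
Let $\eta=\theta\alpha_1$. With $t=z_4/x_4\to0$, we have
\[
J(x_4,z_4)=x_4\big[\epsilon t\log t-(1-\epsilon+\epsilon t)\log(1-\epsilon+\epsilon t)\big]=(\eta+o(1))D^{3/2}.
\]
Also $G(x_3,\epsilon z_3)=o(D^{3/2})$. Put $\gamma_1=\alpha_1\alpha_2^2/k$ and $\gamma_2=\alpha_1^2\alpha_2/k$. Dropping the term $\epsilon n\ell$ from \eqref{eq:expand}, dividing by $D^{3/2}$ and using \eqref{eq:G}, we obtain
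\[
\delta\ge\eta\log\frac{e^2\gamma_1}{\eta^2}-G(u,\eta)-G(v_1,\eta)
=\int_0^\eta\log\frac{\gamma_1}{(u+y)(v_1+y)}\,dy.
\]
The numbers $u,v_1,v_2$ were fixed before $\theta$ was chosen, so we may optimize over $\eta>0$. The integrand decreases in $y$. Repeating the argument with the descriptions interchanged, we conclude that
\begin{equation}
\label{eq:integral}
\delta\ge\int_0^\infty\log^+\frac{\gamma_j}{(u+y)(v_j+y)}\,dy,\qquad j=1,2.
\end{equation}

\emph{Evaluating the integrals:} Let $m=\mu/\sqrt k$ and $\beta_j=\gamma_j/(\gamma_1+\gamma_2)$. Then $\gamma_j=\beta_jm^2/4$ and $\min_j\beta_j=\beta$. If $c=0$, then $u=v_1=v_2=0$, and \eqref{eq:integral} gives $\delta\ge2\max_j\sqrt{\gamma_j}=m\sqrt{1-\beta}$.

For general $c$, choose $j$ with $v_j\le\beta_j(v_1+v_2)$. By \eqref{eq:budget} and the inequality of arithmetic and geometric means,
\[
(u+y)(v_j+y)\le\beta_j(u+y)\Big(v_1+v_2+\frac{y}{\beta_j}\Big)\le\frac{\beta_j}{4}\Big(c+\frac{1+\beta_j}{\beta_j}\,y\Big)^2.
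\]
Substituting this in \eqref{eq:integral} and changing variables gives
\[
\delta\ge\frac{2\beta_j}{1+\beta_j}\,\psi(m,c)\ge\frac{2\beta}{1+\beta}\,\psi(m,c).
\]

\section{Proof of Proposition~\ref{prop:oz}}
\label{app:oz}

Let $F(t)=h(t)+h(D)-h(t+D-2tD)$. This is the conditional entropy of a Bernoulli$(t)$ input to the binary symmetric channel given the output. The right side of \eqref{eq:oz} equals $2R(D)+\bE[2F(t)-h(t)]$, where $t=\Pr(X=1|Z)$. By symmetry, it suffices to bound $2F(t)-h(t)$ for $0<t\le1/2$.

Let $D\le1/4$. We have
\[
F(t)=G\big((1-t)(1-D),tD\big)+G\big((1-t)D,t(1-D)\big)\le G(1,tD)+G(D,t).
\]
Using \eqref{eq:G}, $h(t)\ge t\log(1/t)$ and $2D\log(2e/D)\le2$, we obtain
\[
2F(t)-h(t)\le t\log\frac{e^4(t+D)^2}{t^{1+2D}}.
\]
If $t\le D$, the right side is at most $(1+2D)\,t\log(y/t)\le(1+2D)y$, where $y=(4e^4D^2)^{1/(1+2D)}=O(D^2)$. If $D\le t\le t_0:=(4e^4)^{-2}$, it is at most $t\log(4e^4\sqrt t)\le0$. If $t\ge t_0$, then $2F(t)-h(t)\le2h(D)-h(t_0)$, which is negative for small $D$.

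\end{document}
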